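\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title{Homomorphisms from maps of logarithmic edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local tension of a map (a graph cellularly embedded in a surface) need not come from a colouring of its vertices. We determine how far it can be from doing so. On a map of Euler genus $g$ and edge-width $w$, a change of $O(\log g/w)$ on each edge turns any real local tension into the difference function of a circular colouring, and this order is best possible. It follows that counts of local tensions on orientable maps lie between the partition functions of two nearby vertex-colouring models, and that colouring--flow duality holds with error $O(\log g/w)$. We then reduce to the optimal order $\log g$ the edge-width needed in three classical theorems: the $3$-colourability of orientable maps with all faces of even degree, its non-orientable counterpart (where the circular chromatic number can be read from the core of the map), and the $4$-colourability of orientable Eulerian triangulations. All these results rest on one structural fact: every map has a spanning tree whose contraction shortens all closed walks, up to homotopy, by a factor of order $w/\log g$.
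\end{abstract}

\tableofcontents

\section{Introduction}

Homomorphisms to complete graphs are proper colourings, and homomorphisms to odd cycles and circular cliques are the finer colourings measured by the circular chromatic number~\cite{HN}. When the colours lie in an abelian group, their differences along edges form a \emph{tension}: they sum to zero around each closed walk. In the plane it is enough to check the facial walks, and this is the source of the duality between colourings and flows. For a graph cellularly embedded in another surface (a \emph{map}) the facial conditions are weaker. They define the \emph{local tensions}, which are the objects counted by the surface Tutte polynomial~\cite{GKRV}.

Garijo, Goodall and Vena~\cite{GGV} ask whether these counts can be recovered from homomorphisms, as partition functions of vertex-colouring models. As a first step they define homomorphisms between maps and characterize their cores. Beneath their question lies a quantitative one: how far can a local tension be from the differences of a vertex colouring?

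The answer depends on the Euler genus $g$ and on the edge-width $w$, the length of a shortest non-contractible cycle. Several well-known theorems say that the distance is small when $w$ is large in terms of $g$. Under this hypothesis Hutchinson~\cite{Hut} proved that orientable maps with all faces of even degree are $3$-colourable. Mohar and Seymour~\cite{MS} and Nakamoto, Negami and Ota~\cite{NNO} treated non-orientable surfaces, where the parity obstruction of Youngs~\cite{You} appears. Hutchinson, Richter and Seymour~\cite{HRS} proved that orientable Eulerian triangulations of large edge-width are $4$-colourable. DeVos, Goddyn, Mohar, Vertigan and Zhu~\cite{DGMVZ} found the general principle: on a fixed surface, the circular chromatic number approaches its analogue for local tensions as $w$ grows.

How large $w$ must be has remained unclear. The bounds in these papers are exponential in $g$ or are not made explicit. For Hutchinson's theorem the best bound we know of is polynomial in $g$; Bang, Dvo\v r\'ak, Heath and Lidick\'y~\cite{BDHL} obtain it from the flatness theorem for lattice-free convex bodies. In the other direction, graphs of large girth and chromatic number show only that $w$ must be of order at least $\log g$. Logarithmic edge-width is known to suffice for other colouring problems~\cite{FM,PT}, but the proofs use density or isoperimetric properties of critical graphs that are not available for $3$-colourings of quadrangulations.

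We show that the logarithm is the correct order in all the theorems above. Our main result (Theorem~\ref{thm:small}) is that every real local tension, on every map, becomes the difference function of a circular colouring after a change of at most
\[
\eps=C\,\frac{\log 2g}{w}
\]
on each edge, where $C$ is an absolute constant. Up to the value of $C$ this cannot be improved (Proposition~\ref{prop:sharp}). For cyclic groups and orientable maps we obtain an approximate answer to the question of~\cite{GGV}: a weighted count of local tensions is enclosed between the partition functions of two nearby vertex-colouring models (Theorem~\ref{thm:partition}). We also obtain the duality theorem of~\cite{DGMVZ} with error $\eps$ (Theorem~\ref{thm:duality}).

Turning to particular classes, we prove that an orientable map with faces of even degree has a homomorphism to the cycle $C_{2k+1}$ once $w$ is of order $k\log g$. On any surface, once $w$ is of order $\log g$, such a map is $3$-colourable unless its core in the sense of~\cite{GGV} is a quadrangulation of odd type (Corollary~\ref{cor:even}). For cores of odd type we find the circular chromatic number exactly (Theorem~\ref{thm:even}). Edge-width of order $\log g$ also suffices to $4$-colour orientable Eulerian triangulations (Theorem~\ref{thm:eulerian}).

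Rather than cutting the surface along disjoint cycles, we contract a spanning tree, chosen so that every walk of length $w$ is homotopic to one with only $O(\log g)$ edges outside it (Theorem~\ref{thm:tree}). The tree comes from a random partition. The idea of placing centres along $O(g)$ shortest paths, so as to lose only a factor $\log g$, is due to Lee and Sidiropoulos~\cite{LS}. The growth of cells with random delays follows Miller, Peng and Xu~\cite{MPX}, in the form of the exponential clocks of~\cite{BNS}. Such partitions control the expected number of cells met by one path. We need a bound of the same order for all paths at once, up to homotopy, which is closer to the scattering partitions of Filtser~\cite{Fil}.

Section~\ref{sec:maps} collects what we need about maps, local tensions and cores, and Section~\ref{sec:bouquet} constructs the spanning tree. In Section~\ref{sec:tensions} we compare local tensions with vertex colourings. Section~\ref{sec:classes} treats even maps and Eulerian triangulations, and shows that our bounds are sharp.

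\section{Maps}\label{sec:maps}

A \emph{map} is a connected graph, possibly with loops and parallel edges, cellularly embedded in a closed surface. We refer to~\cite{MT} for standard facts, and to~\cite[Section~2]{GGV} for the equivalent description by permutations. Throughout, $M$ is a map with vertex set $V$, Euler genus $g\ge1$ and edge-width $w$. Logarithms are to base $2$, and we put
\[
\eps(M)=2\cdot10^5\,\frac{\log 2g}{w}.
\]
We have not tried to optimize the constant.

The length of a walk $W$ is denoted by $|W|$, and homotopies of walks fix their ends. A non-contractible closed walk contains a non-contractible cycle, so it has length at least $w$. Contracting a spanning tree $T$ of $M$ gives a \emph{bouquet} $M/T$, that is, a map with one vertex. It lies in the same surface and has the same faces.

\subsection{Local tensions}

A \emph{dart} is an edge together with a direction. A \emph{cochain} with values in an abelian group is a function $\phi$ on darts that changes sign when a dart is reversed. We write $\phi(W)$ for its sum along a walk $W$. A function $\theta$ on $V$ gives the cochain $d\theta$, with value $\theta(v)-\theta(u)$ on a dart from $u$ to $v$; cochains of this form are \emph{tensions}. A cochain is a \emph{local tension} if it sums to zero along every facial walk. It then has equal sums along homotopic walks.

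By subtracting a tension we can make any local tension vanish on a given spanning tree $T$. The local tensions of $M$ that vanish on $T$ are the same as the local tensions of $M/T$.

The next two lemmas are standard.

\begin{lemma}\label{lem:round}
\begin{enumerate}[label=(\roman*)]
\item On any map, every real local tension differs by less than $2$ on each dart from some integer local tension.
\item On an orientable map, every local tension with values in $\Z_q$ is congruent modulo $q$ to an integer local tension whose values have absolute value less than $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an orientable map, local tensions are the flows of the dual graph. Part~(ii) is then Tutte's theorem on lifting flows~\cite{Tut}. Part~(i) holds with $1$ in place of $2$, since a real flow can be rounded up or down on each edge to an integer flow. For a real local tension $\phi$ on a non-orientable map, lift $\phi/2$ to the orientable double cover and round it there. Then give each dart the sum of the values on its two lifts.
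\end{proof}

\begin{lemma}\label{lem:potential}
Let $y$ be a real cochain on $M$, and let $u(e)\ge0$ for each edge $e$. Suppose that $|y(W)|\le\sum_{e\in W}u(e)$ for every cycle $W$. Then there is $p:V\to\R$ with $|y(e)-dp(e)|\le u(e)$ for all $e$. If $y$ and $u$ are integer-valued, so is $p$.
\end{lemma}

\begin{proof}
Give each dart $e$ the cost $u(e)+y(e)$. A closed walk splits into cycles and edges traversed once in each direction, so its cost is non-negative. Let $p(v)$ be the least cost of a walk from a fixed vertex to $v$. Then $dp(e)\le u(e)+y(e)$ for every dart $e$, and we apply this to $e$ and to its reverse.
\end{proof}

\subsection{Homomorphisms and cores}

The \emph{circular chromatic number} $\chi_c(M)$ of a loopless map is the least $r$ for which some $\theta:V\to\R/\Z$ places adjacent vertices at distance at least $1/r$. The chromatic number is $\lceil\chi_c(M)\rceil$, and the underlying graph has a homomorphism to $C_{2k+1}$ if and only if $\chi_c(M)\le2+1/k$; see~\cite{HN}.

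A \emph{map homomorphism} in the sense of~\cite{GGV} glues vertices across faces, glues edges that bound a face of degree two, and includes the result in a map on the same surface. The \emph{core} of $M$ is a minimal submap $N$ to which $M$ has a map homomorphism. Map homomorphisms induce graph homomorphisms, so $\chi_c(N)=\chi_c(M)$. As $N$ is a submap in the same surface, $\eps(N)\le\eps(M)$.

A map is \emph{even} if all its faces have even degree. Its contractible cycles then have even length, and its core is even. We shall use the following special case of the characterization of cores.

\begin{lemma}[{\cite[Section~4.4]{GGV}}]\label{lem:core}
Let $N$ be an even map that is a core, and let $D$ be a disc bounded by a cycle of length $\ell$ in $N$. Then either $D$ is a face, or every face in $D$ has degree less than $\ell$.
\end{lemma}

\section{Contraction to a bouquet}\label{sec:bouquet}

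In this section we choose the spanning tree on which all later results depend.

\begin{definition}
Let $T$ be a spanning tree of $M$. The \emph{$T$-length} $\|W\|_T$ of a walk $W$ is the least number of steps outside $T$ on a walk homotopic to $W$.
\end{definition}

The $T$-length is subadditive under concatenation. If a real local tension $y$ vanishes on $T$ and $|y|\le a$ on all darts, then
\begin{equation}\label{eq:Tlength}
|y(W)|\le a\,\|W\|_T\qquad\text{for every walk }W.
\end{equation}

\subsection{Exponential clocks}

The following lemma bounds the number of competitors that come close to winning one of $m$ races run with the same clocks. The bound depends neither on the number of competitors nor on how the races are correlated.

\begin{lemma}\label{lem:clocks}
Let $A$ be a non-empty finite set, and let $Z_c$ $(c\in A)$ be independent exponential random variables of mean~$1$. Let $a_{ic}>0$ for $1\le i\le m$ and $c\in A$, and put $S_i=\min_c Z_c/a_{ic}$. Let $K$ be the number of $c\in A$ such that $Z_c/a_{ic}\le2S_i$ for some $i$. Then $\Pr(K\ge5m)\le2^{-m}$.
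\end{lemma}

\begin{proof}
Almost surely the minimum $S_i$ is attained by a single element $c_i$. Reveal the pairs $(c_i,S_i)$ one at a time. After $i$ steps put
\[
b_c^i=\max_{j\le i}a_{jc}S_j,\qquad B_i=\sum_{c\in A}b_c^i,
\]
with $b_c^0=0$. The information revealed so far is that $Z_c=b_c^i$ for $c\in\{c_1,\dots,c_i\}$, and that $Z_c>b_c^i$ for all other $c$. Conditionally on it, the excesses $Z_c-b_c^i$ of these other elements are independent exponential variables of mean~$1$.

Condition on the first $i-1$ steps. We have $B_i-B_{i-1}=h(S_i)$, where
\[
h(x)=\sum_{c\in A}\max\{0,\,a_{ic}x-b_c^{i-1}\}.
\]
Given $s>0$, choose $x$ with $h(x)=s$. If $h(S_i)>s$, then $Z_c>a_{ic}x$ for every $c$. This is impossible if one of $c_1,\dots,c_{i-1}$ contributes to the sum $h(x)$, and otherwise it has probability at most $e^{-s}$. So $B_i-B_{i-1}$ is conditionally dominated by an exponential variable of mean~$1$. It follows that $\mathbb E\,e^{B_m/2}\le2^m$.

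Now condition on all $m$ steps. An element $c\notin\{c_1,\dots,c_m\}$ is counted by $K$ exactly when its excess is at most $b_c^m$. These events are independent, and each has probability at most $b_c^m$. Hence
\[
\mathbb E\,(3/2)^{K-m}\le\mathbb E\prod_{c\in A}\bigl(1+b_c^m/2\bigr)\le\mathbb E\,e^{B_m/2}\le2^m.
\]
By Markov's inequality, $\Pr(K\ge5m)\le2^m(2/3)^{4m}\le2^{-m}$.
\end{proof}

\subsection{Choosing the spanning tree}

\begin{theorem}\label{thm:tree}
Every map $M$ has a spanning tree $T$ such that
\[
\|W\|_T\le\frac{\eps(M)}8\,\bigl(|W|+w\bigr)
\]
for every walk $W$. In particular, $\|W\|_T\le\eps(M)|W|/4$ for every closed walk $W$.
\end{theorem}

\begin{proof}
The second statement follows from the first, since a closed walk either has $T$-length zero or has length at least $w$.

If $w\le10$, then any tree will do. Otherwise put $\Delta=\lfloor(w-1)/10\rfloor\ge1$. Then $w\le20\Delta$, and every closed walk of length at most $10\Delta$ is contractible.

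\paragraph{Centres.}
We use the tree--cotree decomposition~\cite{Epp}. Take a breadth-first spanning tree from some root, and a spanning tree of the dual that avoids its edges. By Euler's formula exactly $g$ edges belong to neither tree. Let $X$ consist of these edges and the $2g$ tree paths from their ends to the root. The complement of $X$ in the surface is a disc, so every closed walk that avoids $X$ is contractible.

On each of the $2g$ paths, call a vertex a \emph{centre} if its distance from the root is a multiple of $\Delta$. Every vertex of $X$ is within distance $\Delta$ of a centre. Since the paths are shortest paths,
\begin{equation}\label{eq:few}
\text{a set of vertices of diameter at most $j\Delta$ contains at most $2g(j+1)$ centres.}
\end{equation}
For each pair of distinct centres at distance at most $5\Delta$, fix a shortest path between them, and call it a \emph{test path}.

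\paragraph{Cells.}
Suppose that each centre $c$ is given a \emph{delay} $\delta_c\in[0,\Delta]$, and that no two delays differ by an integer. Call a vertex $v$ \emph{covered} if
\[
\min_c\bigl(\delta_c+\dist(v,c)\bigr)\le2\Delta,
\]
and in that case put it in the \emph{cell} of the unique centre attaining the minimum. All vertices of $X$ are covered.

If $v$ lies in the cell of $c$, then by the triangle inequality so does every vertex on a shortest path from $v$ to $c$. Each non-empty cell is therefore spanned by a tree of depth at most $2\Delta$ rooted at its centre. Take these trees, together with a spanning tree of each component of the subgraph induced by the uncovered vertices, and extend them to a spanning tree $T$ of $M$.

\medskip
\noindent\textbf{Claim.} If every test path meets at most $K$ cells, then every walk of length at most $\Delta$ has $T$-length at most $2K+2$.

\begin{proof}[Proof of the claim]
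Two kinds of walk have $T$-length zero. The first is a walk on uncovered vertices, since it closes up along $T$ to a walk that avoids $X$. The second is a walk of length at most $5\Delta$ with both ends in one cell, since it closes up in the tree of that cell to a walk of length at most $9\Delta$.

Consider a test path. Follow it from its first vertex to its last visit to the cell of that vertex. Continue to the next covered vertex, then to the last visit to the cell of that vertex, and so on. The portions between two visits to one cell have $T$-length zero. Each passage to a new cell is a single edge, or two edges with an uncovered walk between them. So the test path has $T$-length at most $2K$.

Now let $|W|\le\Delta$. We may assume that $W$ has a covered vertex. Let $u$ and $u'$ be the first and last such vertices, lying in the cells of $c$ and $c'$. The parts of $W$ before $u$ and after $u'$ contribute at most $2$ in total. Extend the part from $u$ to $u'$ along the trees of the two cells, to a walk from $c$ to $c'$. This does not change its $T$-length, and its length is now at most $5\Delta$. The extended walk is homotopic to the test path from $c$ to $c'$ (or to a trivial walk if $c=c'$), because together they form a closed walk of length at most $10\Delta$. Hence $\|W\|_T\le2K+2$.
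\end{proof}

\paragraph{Delays.}
Put $k=\lceil4\log g\rceil+20$. Give the centres independent exponential variables $Z_c$ of mean~$1$, and set
\[
\delta_c=\frac\Delta k\,\log\frac{2^kZ_c}{k}.
\]
Almost surely no two delays differ by an integer. Let $\mathcal B_c$ be the event that $\delta_c\notin[0,\Delta]$, that is, $Z_c\notin[k2^{-k},k]$. As $k\ge20$, its probability is at most $k2^{-k}+e^{-k}\le2^{-3k/4}$.

For a test path $Q$, let $A(Q)$ be the set of centres within distance $2\Delta$ of $Q$. It has diameter at most $9\Delta$, so $|A(Q)|\le20g$ by~\eqref{eq:few}. Regard edges as segments of length~$1$. Choose $m=5k$ points $x_1,\dots,x_m$ on $Q$ so that each point of $Q$ is within distance $\Delta/2k$ of one of them. Apply Lemma~\ref{lem:clocks} to $A(Q)$, with
\[
a_{ic}=2^{-k\,\dist(x_i,c)/\Delta}.
\]
Let $\mathcal B_Q$ be the event that the number counted in that lemma is at least $25k$. Its probability is at most $2^{-5k}$.

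Each of these events is determined by at most $20g$ of the variables. If $c\in A(Q)$, then both ends of $Q$ are within distance $7\Delta$ of $c$, and by~\eqref{eq:few} there are at most $30g$ such centres. So each variable is involved in at most $1+\binom{30g}2\le450g^2$ events. Each event therefore shares a variable with at most $9000g^3$ events, itself included. Since
\[
e\cdot2^{-3k/4}\cdot9000g^3\le e\cdot 9000\cdot2^{-15}<1,
\]
the Lov\'asz Local Lemma~\cite[Corollary~5.1.2]{AS} gives values of the $Z_c$ for which none of the events occurs. Fix such values.

Suppose that the cell of $c$ contains a vertex $v$ of a test path $Q$. Then $c\in A(Q)$. If $x_i$ is within distance $\Delta/2k$ of $v$, then every centre $c'$ satisfies
\[
\delta_c+\dist(x_i,c)\le\delta_{c'}+\dist(x_i,c')+\Delta/k.
\]
Multiplying by $k/\Delta$ and exponentiating gives $Z_c/a_{ic}\le2Z_{c'}/a_{ic'}$ for all $c'\in A(Q)$. So $c$ is counted in Lemma~\ref{lem:clocks}, and $Q$ meets at most $25k-1$ cells.

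By the claim, every walk of length at most $\Delta$ has $T$-length at most $50k$. Cutting an arbitrary walk into such pieces gives
\[
\|W\|_T\le50k\Bigl(1+\frac{|W|}\Delta\Bigr)\le\frac{1000k}{w}\bigl(w+|W|\bigr).
\]
The theorem follows because $k\le21\log2g$.
\end{proof}

\section{Local tensions and vertex colourings}\label{sec:tensions}

On a bouquet a local tension can be rounded with bounded error on each loop. By Theorem~\ref{thm:tree} the total error around any cycle is then small compared with its length, and so it can be spread evenly over the edges.

\subsection{Small corrections}

\begin{theorem}\label{thm:small}
Let $\phi$ be a real local tension on a map $M$. There are a real local tension $\psi$ and a function $\theta:V\to\R/\Z$ such that
\[
|\psi|\le\eps(M)\qquad\text{and}\qquad\phi-\psi\equiv d\theta\pmod1
\]
on every dart. Moreover, $\psi$ can be chosen to vanish on any given set $E_0$ of at most $w/2$ edges.
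\end{theorem}

\begin{proof}
Write $\eps=\eps(M)$, and take $T$ from Theorem~\ref{thm:tree}. We may subtract a tension from $\phi$, and so assume that it vanishes on $T$. Lemma~\ref{lem:round}(i), applied to $M/T$, gives an integer local tension $z$ such that $y=\phi-z$ vanishes on $T$ and $|y|<2$.

If a cycle $W$ is contractible, then $y(W)=0$. Otherwise at least half of its edges lie outside $E_0$, and by~\eqref{eq:Tlength},
\[
|y(W)|\le2\|W\|_T\le\eps|W|/2\le\eps\,|E(W)\setminus E_0|.
\]
Apply Lemma~\ref{lem:potential} with $u=0$ on $E_0$ and $u=\eps$ elsewhere. Put $\psi=y-dp$. Then $\phi-\psi=z+dp$, so we may take $\theta=p$ modulo~$1$.
\end{proof}

\subsection{Partition functions}

Let $F:\Z_q\to\R_{\ge0}$ satisfy $F(-x)=F(x)$. The partition function of the vertex-colouring model with edge weights $F$, and the corresponding weighted count of local tensions, are
\[
Z(M;F)=\sum_{\theta:V\to\Z_q}\ \prod_e F(d\theta(e)),\qquad
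Z_\loc(M;F)=\sum_\tau\ \prod_e F(\tau(e)).
\]
Here the products run over the edges of $M$, and $\tau$ runs over its local tensions with values in $\Z_q$. The first quantity depends only on the underlying graph, while the second depends on the embedding. For an integer $t\ge0$, let $F_t^-(x)$ and $F_t^+(x)$ be the least and greatest of the values $F(x-t),\dots,F(x+t)$.

\begin{theorem}\label{thm:partition}
Let $M$ be an orientable map and let $t=\lceil q\,\eps(M)\rceil$. Then
\[
q^{g-1}Z(M;F_t^-)\ \le\ Z_\loc(M;F)\ \le\ q^{g-1}Z(M;F_t^+).
\]
\end{theorem}

\begin{proof}
Modulo tensions, the local tensions with values in $\Z_q$ correspond to the homomorphisms from the fundamental group of the surface to $\Z_q$. They thus fall into $q^g$ classes.

Take $T$ from Theorem~\ref{thm:tree}. Each class has a member that vanishes on $T$. By Lemma~\ref{lem:round}(ii), applied to $M/T$, this member lifts to an integer local tension $y$ that vanishes on $T$ and satisfies $|y|<q$. By~\eqref{eq:Tlength} we have $|y(W)|\le t|W|$ for every cycle $W$. Lemma~\ref{lem:potential}, with $u=t$, now shows that the class has a member $\psi$ with all values in $\{-t,\dots,t\}$.

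The members of this class are the cochains $\psi+d\theta$, and each arises from exactly $q$ functions $\theta$. On every edge,
\[
F_t^-(d\theta(e))\le F\bigl(\psi(e)+d\theta(e)\bigr)\le F_t^+(d\theta(e)).
\]
Multiply over the edges, and then sum over $\theta$ and over the classes.
\end{proof}

For example, let $K_{q/b}$ be the circular clique on $\Z_q$, in which two elements are adjacent when their circular distance is at least $b$. For $t<b\le q/2$, the number of local tensions with values in $\{b,\dots,q-b\}$ lies between
\[
q^{g-1}\hom\bigl(M,K_{q/(b+t)}\bigr)\qquad\text{and}\qquad q^{g-1}\hom\bigl(M,K_{q/(b-t)}\bigr),
\]
where $\hom$ counts homomorphisms from the underlying graph.

\subsection{Colouring--flow duality}

The \emph{local circular chromatic number} $\chi_\loc(M)$ of a loopless map~\cite{DGMVZ} is the least $r$ for which $M$ has a real local tension $\phi$ with $1\le|\phi|\le r-1$ on every dart. For an orientable map it is the circular flow number of the dual. A circular colouring gives such a tension, so $\chi_\loc\le\chi_c$.

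\begin{theorem}\label{thm:duality}
Every loopless map $M$, orientable or not, satisfies
\[
\frac1{\chi_\loc(M)}-\eps(M)\ \le\ \frac1{\chi_c(M)}\ \le\ \frac1{\chi_\loc(M)}.
\]
\end{theorem}

\begin{proof}
Let $r=\chi_\loc(M)$, and let $\phi$ be as in the definition. Each value of $\phi/r$ is at distance at least $1/r$ from $\Z$. Theorem~\ref{thm:small}, applied to $\phi/r$, gives a function $\theta$ that places adjacent vertices at distance at least $1/r-\eps(M)$.
\end{proof}

Theorems on flows in general graphs thus become colouring theorems for maps of logarithmic edge-width. We give one instance.

\begin{corollary}
Let $p\ge1$. If an orientable map $M$ has no odd cycle of length less than $6p+1$, then
\[
\frac1{\chi_c(M)}\ge\frac{p}{2p+1}-\eps(M).
\]
\end{corollary}

\begin{proof}
An edge cut of odd size in the dual contains the edges of an odd cycle of $M$, so it has at least $6p+1$ edges. Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} proved that a graph with this property has an orientation in which the in-degree and out-degree of each vertex are congruent modulo $2p+1$. Sending the value $p$ along this orientation gives a local tension of $M$ with values in $\Z_{2p+1}$. By Lemma~\ref{lem:round}(ii) it lifts to an integer local tension with absolute values $p$ and $p+1$. Dividing by $p$ shows that $\chi_\loc(M)\le2+1/p$, and Theorem~\ref{thm:duality} applies.
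\end{proof}

\section{Even maps and Eulerian triangulations}\label{sec:classes}

\subsection{Even maps}

\begin{definition}
An even map is of \emph{even type} if it has a real local tension with all values in $\frac12+\Z$, and of \emph{odd type} otherwise.
\end{definition}

An orientable even map is of even type, since its dual has an Eulerian orientation. Odd type is the parity obstruction that occurs in~\cite{You,MS}. The lower bound in part~(ii) of the next theorem is a known winding-number argument~\cite{DGMVZ}; we include it for completeness.

A loopless core of positive genus has no face of degree two. If it is even, its largest face degree is therefore $2r$ for some $r\ge2$, and $r=2$ exactly when it is a quadrangulation.

\begin{theorem}\label{thm:even}
Let $N$ be a loopless even map.
\begin{enumerate}[label=(\roman*)]
\item If $N$ is of even type, then $1/\chi_c(N)\ge\frac12-\eps(N)$.
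\item Suppose that $N$ is a core of odd type, with largest face degree $2r$. Then
\[
\frac{2r}{r-1}\le\chi_c(N),\qquad\text{and}\qquad\chi_c(N)\le\frac{2s}{s-1}
\]
for every integer $s$ with $2\le s\le r$ and $\eps(N)\le\frac1{2s(s+1)}$. In particular, $\chi_c(N)=\frac{2r}{r-1}$ when $\eps(N)\le\frac1{2r(r+1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Theorem~\ref{thm:small} to a local tension with values in $\frac12+\Z$.

(ii) Suppose that $\chi_c(N)<2r/(r-1)$. Then there are $\theta:V(N)\to\R$ and a cochain $\psi$ with $|\psi|<1/2r$ such that $d\theta\equiv\frac12+\psi\pmod1$. As faces have even degree, the sum of $\psi$ around a face is an integer. Its absolute value is less than $1$, so it is zero. Hence $d\theta-\psi$ is a local tension with values in $\frac12+\Z$, contrary to the type of $N$.

For the upper bound, let $w$ denote the edge-width of $N$. The condition on $\eps(N)$ implies $w\ge4s$. Fix a face $f$ of degree $2r$. Let $E_0$ be the set of edges on $f$ if $s=r$, and let $E_0$ be empty otherwise. Give the edges of $E_0$ capacity $1/2s$, and all other edges capacity $1/(2s+2)$.

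\medskip
\noindent\textbf{Claim.} Orient the faces of $N$ arbitrarily. There is a real cochain $\psi_1$, bounded in absolute value by the capacities, whose sum is $1$ around $f$ and $0$ around every other face.

\begin{proof}[Proof of the claim]
Let $f_1,f_2$ be the lifts of $f$ to the orientable double cover $N'$ of $N$. We first show that each cut in the dual of $N'$ that separates $f_1$ from $f_2$ has capacity at least~$1$.

The edges of such a cut form a union of edge-disjoint cycles of $N'$. If one of them has length at least $2s+2$, we are done. Otherwise all of them are shorter than $w$. They are then contractible, of even length at most $2s$, and they project bijectively onto contractible cycles of $N$. One of them separates $f_1$ from $f_2$, so its projection bounds a disc containing $f$. By Lemma~\ref{lem:core}, this disc is $f$ and $s=r$. The cycle then has capacity exactly~$1$.

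By the max-flow min-cut theorem there is a flow of value $1$ from $f_1$ to $f_2$ in the dual of $N'$. View it as a cochain on $N'$. The covering involution reverses orientation, so, up to an overall sign, this cochain has sum $1$ around both lifts of the oriented face $f$. Its sum around every other face is $0$. Let $\psi_1$ be its average over the two lifts of each dart.
\end{proof}

On a non-orientable map, an integer vector indexed by the faces is the vector of face sums of an integer cochain if and only if its entries have even total; this is the statement that the second integral cohomology group is $\Z_2$. Let $a$ be a cochain with all values $\pm\frac12$. Its face sums are integers. Their total is odd, since otherwise subtracting an integer cochain from $a$ would show that $N$ is of even type.

The face sums of $a-\psi_1$ are therefore integers with even total. So $a-\psi_1$ is congruent modulo $1$ to a real local tension $\phi$. Since $|E_0|\le w/2$, Theorem~\ref{thm:small} gives $\psi_2$ and $\theta$ such that
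\[
d\theta\equiv\tfrac12-\psi_1-\psi_2\pmod1,
\]
where $\psi_2$ vanishes on $E_0$ and $|\psi_2|\le\frac1{2s(s+1)}=\frac1{2s}-\frac1{2s+2}$. Thus $|\psi_1+\psi_2|\le1/2s$ on every edge, and $\theta$ places adjacent vertices at distance at least $(s-1)/2s$.
\end{proof}

\begin{corollary}\label{cor:even}
Let $M$ be a loopless even map.
\begin{enumerate}[label=(\roman*)]
\item If $M$ is orientable and $\eps(M)\le1/(4k+2)$, then its underlying graph has a homomorphism to $C_{2k+1}$. In particular, it is $3$-colourable if $\eps(M)\le1/6$.
\item If $\eps(M)\le1/24$, then $M$ is $3$-colourable unless its core is a quadrangulation of odd type, in which case its chromatic number is~$4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(i) follows from Theorem~\ref{thm:even}(i), because $\frac12-\frac1{4k+2}=\frac k{2k+1}$. For part~(ii), apply Theorem~\ref{thm:even} to the core of $M$. When the core is of odd type, take $s=3$ if $r\ge3$, and $s=2$ if $r=2$.
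\end{proof}

\subsection{Eulerian triangulations}

An \emph{Eulerian triangulation} is a loopless map in which every face has degree three and every vertex has even degree. Such a map is locally $3$-colourable, but following the colouring around a non-contractible cycle may permute the colours in any way. Since these permutations do not commute, we replace the real-valued function of Lemma~\ref{lem:potential} by a function with values in a tree. The next lemma is a form of a standard fact about Lipschitz maps to trees (compare~\cite{Lang}). Trees are regarded as complete metric spaces with edges of length~$1$.

\begin{lemma}\label{lem:treemap}
Let a group act by automorphisms on a connected graph $G$ and on a tree $R$. Suppose that $f_0:V(G)\to R$ is equivariant, and that for some constants $\eta,b\ge0$,
\[
\dist(f_0(u),f_0(v))\le\eta\dist(u,v)+b\qquad\text{for all }u,v.
\]
Then there is an equivariant $f:V(G)\to R$ with $\dist(f(u),f(v))\le\eta\dist(u,v)$ for all $u,v$.
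\end{lemma}

\begin{proof}
For a vertex $v$ of $G$ and a point $x$ of $R$, put
\[
h_v(x)=\sup_u\bigl(\dist(x,f_0(u))-\eta\dist(v,u)\bigr).
\]
This function of $x$ is finite, non-negative and $1$-Lipschitz. Let $\mu_v$ be its infimum.

Let $z$ lie on the segment from $x$ to $x'$. From any point of $R$, the path to $x$ or the path to $x'$ passes through $z$. Hence
\[
\mu_v\le h_v(z)\le\max\{h_v(x)-\dist(x,z),\ h_v(x')-\dist(x',z)\}.
\]
As this holds for all such $z$, we obtain
\[
\dist(x,x')\le(h_v(x)-\mu_v)+(h_v(x')-\mu_v).
\]
So all minimizing sequences for $h_v$ converge to a single point $f(v)$, and $h_v(x)=\mu_v+\dist(x,f(v))$. The function $f$ is equivariant by construction.

Finally, $|h_u-h_v|\le\eta\dist(u,v)$ everywhere. Evaluating $h_u-h_v$ at $f(v)$ and $h_v-h_u$ at $f(u)$, and adding, gives the required inequality.
\end{proof}

\begin{theorem}\label{thm:eulerian}
Every orientable Eulerian triangulation $M$ with $\eps(M)\le1/4$ is $4$-colourable.
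\end{theorem}

\begin{proof}
Let $\widetilde M$ be the universal cover of $M$, and $\pi$ its group of deck transformations. Being simply connected and Eulerian, $\widetilde M$ has a proper colouring $\chi$ with colours in $\Z_3$, which is unique up to permuting the colours. So $\chi\circ\gamma=\rho(\gamma)\circ\chi$ for a homomorphism $\rho$ from $\pi$ to the group of permutations $x\mapsto\pm x+b$ of $\Z_3$.

Take $T$ from Theorem~\ref{thm:tree}. The darts $e$ of the bouquet $M/T$ generate $\pi$. Write $\rho(e)$ as $x\mapsto\kappa_ex+b_e$, with $\kappa_e=\pm1$.

\paragraph{Lifting the permutations.}
Consider the double cover of $M/T$ with vertices $\pm1$, which has a dart $(e,\sigma)$ from $\sigma$ to $\sigma\kappa_e$ for each dart $e$ and each sign $\sigma$. It consists of one or two orientable maps. The translation part of $\rho(e_1)\rho(e_2)\cdots$ is
\[
b_{e_1}+\kappa_{e_1}b_{e_2}+\kappa_{e_1}\kappa_{e_2}b_{e_3}+\cdots.
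\]
So the fact that $\rho$ is a homomorphism says exactly that $(e,\sigma)\mapsto\sigma b_e$ is a local tension on the double cover. By Lemma~\ref{lem:round}(ii), it lifts to an integer local tension $y$ with $|y|\le2$.

Put $\tilde b_e=y(e,-1)-y(e,1)$. Then $|\tilde b_e|\le4$ and $\tilde b_e\equiv-2b_e\equiv b_e\pmod3$. Also $\sigma\tilde b_e=y(e,-\sigma)-y(e,\sigma)$ is a local tension on the double cover. Hence the permutations $x\mapsto\kappa_ex+\tilde b_e$ of $\Z$ define a homomorphism $\tilde\rho$ on $\pi$ that reduces to $\rho$ modulo~$3$.

\paragraph{Disjoint curves.}
The values of $\tilde\rho$ lie in the group generated by $\alpha:x\mapsto-x$ and $\beta:x\mapsto1-x$. Its only defining relations are $\alpha^2=\beta^2=1$, and each $\tilde\rho(e)$ is a word of length at most $9$ in $\alpha$ and $\beta$. Mark points spelling this word along each edge $e$ outside $T$.

Around a face, the letters reduce to the empty word by cancelling adjacent equal letters. So the marked points can be joined in pairs, with equal letters in each pair, by disjoint arcs inside that face. We obtain disjoint simple closed curves, each labelled $\alpha$ or $\beta$. They avoid $T$ and cross each other edge at most $9$ times. As the surface is orientable, we can choose a crossing direction for each curve.

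The lifts of the curves divide the universal cover of the surface into regions. The adjacency graph of these regions is a tree $R$, whose edges are directed and labelled, and $\pi$ acts on $R$ preserving directions and labels. Let $f_0$ send each vertex of $\widetilde M$ to its region. By Theorem~\ref{thm:tree},
\[
\dist(f_0(u),f_0(v))\le\tfrac98\,\eps(M)\bigl(\dist(u,v)+w\bigr).
\]
Lemma~\ref{lem:treemap} now gives an equivariant $f:V(\widetilde M)\to R$ that sends adjacent vertices to points at distance at most $9/32<1/3$.

\paragraph{The colouring.}
For a region $A$, let $h(A)$ be the product of the labels on the path in $R$ from the region of the base vertex to $A$, regarded as a permutation of $\Z_3$. Then $h(\gamma A)=\rho(\gamma)h(A)$. So the proper colourings $\chi_A=h(A)^{-1}\circ\chi$ satisfy $\chi_{\gamma A}(\gamma v)=\chi_A(v)$.

Modulo $3$, both $\alpha$ and $\beta$ are transpositions. Along an edge of $R$ directed from $A$ to $B$, the colouring $\chi_B$ therefore arises from $\chi_A$ by exchanging two colours $i<j$. Using a fourth colour $*$, we carry out the exchange in three steps: recolour $i$ by $*$, then $j$ by $i$, and then $*$ by $j$. Subdivide the edge into three equal parts, and assign the two intermediate colourings to the new vertices. Each vertex $x$ of the subdivided tree now carries a proper $4$-colouring $\chi_x$ of $\widetilde M$. The assignment is equivariant, and the colourings at adjacent vertices differ only on an independent set.

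Let $x(v)$ be the vertex of the subdivided tree nearest to $f(v)$, with ties broken by the directions of the edges. Give $v$ the colour $\chi_{x(v)}(v)$. This colouring is invariant under $\pi$, so it descends to $M$.

If $u$ and $v$ are adjacent, then $x(u)$ and $x(v)$ are at distance less than $2/3$, so they are equal or adjacent. The colourings $\chi_{x(u)}$ and $\chi_{x(v)}$ then agree on at least one of $u$ and $v$. Thus $u$ and $v$ both receive their colours from one proper colouring, and these colours differ.
\end{proof}

\subsection{Sharpness}

The examples come, as usual, from graphs of large girth and chromatic number.

\begin{proposition}\label{prop:sharp}
There is a constant $c>0$ such that, for every sufficiently large even $g$, the orientable surface of Euler genus $g$ carries:
\begin{enumerate}[label=(\roman*)]
\item for every odd $L\ge1$, an even map with edge-width at least $cL\log g$ and $1/\chi_c<\frac12-\frac1{4L}$;
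\item an Eulerian triangulation with edge-width at least $c\log g$ that is not $4$-colourable.
\end{enumerate}
\end{proposition}

\begin{proof}
By a theorem of Erd\H os~\cite{Erd}, there is a connected graph $G$ with at most $\sqrt g$ vertices, girth at least $c\log g$, and chromatic number at least~$5$. Embed $G$ cellularly in an orientable surface. While there are two faces, merge them by a new edge running through a new handle. This gives a map with one face and fewer than $g$ edges, so its Euler genus is less than $g$. Adding an edge that splits the face, and then merging the two faces again, increases the Euler genus by~$2$. We may therefore make it exactly~$g$.

(i) Replace each edge of $G$ by a path of length $L$, and each new edge by a path of length at least $cL\log g$. The resulting map has girth at least $cL\log g$. It is even, since it has just one face.

Suppose that some $\theta$ has all its differences along edges within $1/4L$ of $\frac12$. As $L$ is odd, its differences along the edges of $G$ are within $\frac14$ of $\frac12$. Dividing $\R/\Z$ into four half-open arcs of equal length then gives a $4$-colouring of $G$, a contradiction.

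(ii) Take the map of part~(i) with $L=1$. Line its face with $\lceil c\log g\rceil$ concentric rings of quadrilaterals. Then put a new vertex in each face, joined to all corners of that face. The result is an Eulerian triangulation containing $G$. A non-contractible cycle through the innermost vertex must cross all the rings. Any other cycle can be pushed onto the original map without increasing its length. So the edge-width is at least $c\log g$.
\end{proof}

The maps in part~(i) have $\chi_\loc=2$, and $1/L\ge(c\log g)/w$. The order $(\log g)/w$ is therefore best possible in Theorems~\ref{thm:small} and~\ref{thm:duality}. It is then also best possible in Theorem~\ref{thm:tree}, from which they follow. The same holds for $t/q$ in Theorem~\ref{thm:partition}, as is seen by taking $q$ large and even and $F$ the indicator function of $q/2$. Taking for $L$ the largest odd integer not exceeding $k$ shows that edge-width of order $k\log g$ is needed in Corollary~\ref{cor:even}(i). Part~(ii) shows that order $\log g$ is needed in Theorem~\ref{thm:eulerian}.

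Dvo\v r\'ak, Kr\'al' and Thomas~\cite{DKT} extended Hutchinson's theorem from even maps to all triangle-free maps. Our method does not reach this case, because a triangle-free map may have $\chi_\loc=3$, which leaves no room for the correction in Theorem~\ref{thm:small}. We therefore ask:
\begin{quote}
Is there a constant $C$ such that every triangle-free orientable map of Euler genus $g$ and edge-width at least $C\log g$ is $3$-colourable?
\end{quote}

\end{document}
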